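\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{prop}[THM]{Proposition}
\newtheorem*{mainA}{Theorem \ref{main} (a)}
\newtheorem*{mainB}{Theorem \ref{main} (b)}
\theoremstyle{definition}
\newtheorem{defn}[THM]{Definition}
\newtheorem{conv}[THM]{Convention}
\newtheorem{cons}[THM]{Construction}
\newtheorem{ep}[THM]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fs}{\mathcal{F}^{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\w}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Slitherings in Dehn fillings of pseudo-Anosov mapping tori}
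\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao showed that if the monodromy of a pseudo-Anosov mapping torus reverses a co-orientation of its invariant foliations, then the Dehn fillings that avoid a neighborhood of the degeneracy slopes carry $\R$-covered foliations. We strengthen the conclusion and weaken the hypothesis. All of these manifolds slither over the circle in the sense of Thurston, and so do the fillings of an arbitrary pseudo-Anosov mapping torus that satisfy a cohomological condition. In particular, for every hyperbolic fibered knot in an integer homology sphere, all surgeries in an explicit neighborhood of the slope $0$ carry uniform $\R$-covered foliations. The range of slopes obtained from a primitive cohomology class is optimal among foliations that stay near the corresponding fibers along a stable leaf.
\end{abstract}

\maketitle

\section{Introduction}

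We work with oriented $3$-manifolds and with co-orientable taut foliations of class $C^0$.

A taut foliation of a closed $3$-manifold $W$ is \emph{$\R$-covered} if its lift to the universal cover $\w W$ has leaf space $\R$. The action of $\pi_1(W)$ on this line makes the group left-orderable \cite{BRW05}, and $W$ is not an L-space \cite{OS04,Bow16,KR17}. One such foliation therefore gives all three conditions of the L-space conjecture. Calegari asked how generally they exist \cite[Question 8.3]{Cal02}.

The $\R$-covered foliations closest to fibrations were introduced by Thurston \cite{Thu97}. The manifold $W$ \emph{slithers over the circle} if there is a fibration $\w W\to S^1$ whose fibers are permuted by the deck group. Here we also require that the components of the fibers be planes and that the action on $S^1$ preserve orientation. These components then descend to an $\R$-covered foliation which is \emph{uniform}: any two leaves in $\w W$ are at finite Hausdorff distance. Uniformity is strictly stronger than being $\R$-covered, even in hyperbolic manifolds \cite{Cal99}.

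\subsection{Slitherings and Dehn fillings on cusped manifolds}

\begin{conv}\label{conv}
Let $\varphi$ be an orientation-preserving pseudo-Anosov homeomorphism of a compact connected oriented surface $\Sigma$ with nonempty boundary, and let $\Fs$ be its stable foliation. Let $M$ be the mapping torus, $\psi$ the suspension flow, and $v\in H^1(M;\Z)$ the class of the fibration. The \emph{degeneracy locus} $d_i$ of a boundary torus $T_i$, $1\le i\le r$, is the multicurve along which the weak stable half-leaves meet $T_i$. Given a rational multislope $\s=(s_1,\dots,s_r)$, let $\sigma_i\subseteq T_i$ be a simple closed curve of slope $s_i$, and let $n_i=\Delta(\sigma_i,d_i)$ be its geometric intersection number with $d_i$. The Dehn filling is denoted by $M(\s)$.
\end{conv}

Starting from the taut foliations of \cite{Zha23}, Zhao proved the following.

\begin{THM}[\cite{Zha26}]\label{zhao}
If $\Fs$ has a co-orientation which is reversed by $\varphi$, and $|v(\sigma_i)|<n_i$ for $1\le i\le r$, then $M(\s)$ carries an $\R$-covered foliation.
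\end{THM}

In the coordinates of \cite{Zha26}, with $s_i=a_i/b_i$, one has $|v(\sigma_i)|=c_i|a_i|$ and $n_i=|p_ib_i-q_ia_i|$. So the inequality says exactly that $s_i$ lies in the interval $J_i$ of that paper.

We make no assumption on $\Fs$. Blow up the singular orbits in $\Int M$ to new boundary tori $T_{r+1},\dots,T_{r'}$, and call the resulting compact manifold $X$. It inherits $\psi$ and $v$. For $i>r$, let $\sigma_i$ be the meridian of the singular orbit, so that $n_i=\Delta(\sigma_i,d_i)$ is its number of prongs. Let $w\in H^1(X;\Z/2)$ be the obstruction to co-orienting the weak stable foliation of $\Int X$.

\begin{defn}\label{compatible}
A class $u\in H^1(X;\Z)$ is \emph{compatible} with $\s$ if
\begin{enumerate}[(i)]
\item $u$ is \emph{positive}, that is, $u(\omega)>0$ for every closed orbit $\omega$ of $\psi$ in $X$;
\item $u\equiv w \pmod 2$;
\item $|u(\sigma_i)|<n_i$ for $1\le i\le r'$.
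\end{enumerate}
\end{defn}

When every $n_i\ge2$, Fried's surgery turns $\psi$ into a pseudo-Anosov flow $\phi$ on $M(\s)$. A foliation transverse to $\phi$ is \emph{regulated} by $\phi$ if in the universal cover every orbit meets every leaf. A positive class $u$ is dual to a fibration of $X$. We call a foliation \emph{$u$-horocyclic} if one of its leaves crosses an entire weak stable leaf while staying within bounded flow time of a fiber; see Definition \ref{horo}. Our main result is the following.

\begin{THM}\label{main}
Let $\varphi$ and $\s$ be arbitrary.

\textnormal{(a)} Suppose that a class $u$ is compatible with $\s$. Then every $n_i\ge 2$, and $M(\s)$ slithers over the circle. The associated uniform $\R$-covered foliation is regulated by $\phi$ and is $u$-horocyclic.

\textnormal{(b)} Suppose that every $n_i\ge2$, and let $u$ be a primitive positive class. If $M(\s)$ has a $u$-horocyclic foliation transverse to $\phi$, then $|u(\sigma_i)|<n_i$ for $1\le i\le r'$.
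\end{THM}

Thus, for a primitive class satisfying (i) and (ii), condition (iii) is necessary and sufficient for a $u$-horocyclic foliation to exist. If $\Fs$ is co-orientable, then $w\equiv v$ or $w=0$, according as $\varphi$ reverses or preserves the co-orientation. Since $v(\sigma_i)=0$ for $i>r$, the choices $u=v$ and $u=2v$ give the next corollary.

\begin{COR}\label{cor: coorientable}
Suppose that $\Fs$ is co-orientable. Then $M(\s)$ slithers over the circle in each of the following cases.

\textnormal{(a)} The map $\varphi$ reverses the co-orientation, and $|v(\sigma_i)|<n_i$ for $1\le i\le r$.

\textnormal{(b)} The map $\varphi$ preserves the co-orientation, and $2|v(\sigma_i)|<n_i$ for $1\le i\le r$.
\end{COR}

Part (a) covers every manifold in Theorem \ref{zhao}. Part (b) places no condition on the signs of the filling slopes.

\begin{ep}
For the figure-eight knot, Corollary \ref{cor: coorientable} (b) gives slitherings for all rational slopes in $(-1,1)$. At the slopes $\pm1$ the flow $\phi$ is a skewed $\R$-covered Anosov flow, so some closed orbit is freely homotopic to the inverse of a closed orbit \cite{Fen94}. Such a flow regulates no foliation, because every closed orbit of a regulating flow moves all points of the leaf space upward. At these slopes $v$ satisfies (i) and (iii). Hence condition (ii) cannot be dropped, and the factor $2$ in the corollary cannot be lowered.
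\end{ep}

\subsection{Applications to fibered knots}\label{subsec: knots}

Let $M$ be the exterior of a hyperbolic fibered knot $K$ of genus $g$ in an integer homology sphere, with meridian $\mu$ and longitude $\lambda$. Write the degeneracy locus as $p\mu+q\lambda$ with $p>0$. Let $v_j\in H^1(X;\Z)$, $2\le j\le r'$, be the linking numbers with the interior singular orbits, oriented by the flow. Put
\[
u_0=\sum_{j\ge2,\ n_j\text{ odd}}v_j,\qquad \kappa=\sup_\omega\frac{|u_0(\omega)|}{v(\omega)},
\]
where $\omega$ ranges over the closed orbits in $X$.

\begin{COR}\label{cor: all knots}
The constant $\kappa$ is finite, and $a/b$-surgery on $K$ slithers over the circle whenever
\[
|pb-qa|>(\kappa+2)\,|a|.
\]
In particular, for every hyperbolic fibered knot in an integer homology sphere, all rational slopes in a neighborhood of $0$ yield manifolds with uniform $\R$-covered foliations.
\end{COR}

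Theorem \ref{zhao} does not apply to the fibration of $K$ if there is a singularity with an odd number of prongs. When it does apply and $q=1$, it gives the interval $(-\infty,p/2)$, and $p/2<2g-1$ as soon as there is an interior singularity. A different class can close this gap.

\begin{COR}\label{cor: 2g-1}
Suppose that $q=1$ and that $v-\sum_{j\ge2}(n_j-2)v_j$ is positive. Then every rational surgery on $K$ of slope less than $2g-1$ slithers over the circle.
\end{COR}

This range is optimal for L-space knots in $S^3$, whose surgeries of slope at least $2g-1$ are L-spaces \cite{OS11}. For the $(-2,3,2k+1)$-pretzel knots with $k\ge3$, the interval in Theorem \ref{zhao} is already $(-\infty,2g-1)$ \cite{Zha23}. By Corollary \ref{cor: coorientable}, a surgery on one of these knots slithers over the circle if and only if it is not an L-space.

\subsection{Earlier constructions and remaining questions}

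Roberts \cite{Rob01} produced taut foliations near the fiber slope whenever $\partial\Sigma$ is connected. Massoni and Zung \cite{MZ26} described the structure of the set of multislopes realized by foliations transverse to a given flow. These results do not control the leaf space. Zung \cite{Zun24} obtained left-orders when $\varphi$ preserves a co-orientation and the slopes have a common sign. Culler and Dunfield \cite{CD18} obtained actions on the line for small slopes from representations to $\w{\mathrm{PSL}}_2(\R)$, under hypotheses that include a simple root of the Alexander polynomial on the unit circle. Skewed Anosov flows, such as those on the nonzero integer surgeries on the figure-eight knot, are a classical source of slitherings \cite{Fen94,Thu97}.

The closest result to ours is Theorem \ref{zhao}. If a compatible class $u$ is primitive, one can apply that theorem to the fibration of $X$ dual to $u$ and get an $\R$-covered foliation, with no information about uniformity. Our proof is independent of it and uses no branched surfaces. We first build the action on the line, by prescribing a walk on the stable leaf space of $\phi$. The idea of obtaining new actions by reordering the prongs at singular leaves comes from the flipping of Calegari and Dunfield \cite{CD03} and the recalibration of Boyer, Gordon and Hu \cite{BGH23}. In our version the order in which the prongs are visited need not repeat after one round. On a simplicial tree this would be a rotor-router walk; compare \cite{HLMPPW}.

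We do not know whether every filling with a foliation transverse to $\phi$ has an $\R$-covered one. Nor do we prove that the positivity hypothesis of Corollary \ref{cor: 2g-1} holds for every hyperbolic L-space knot, or that the neighborhood in Corollary \ref{cor: all knots} can be chosen independently of $K$.

\subsection{Organization}

Section \ref{sec: prelim} states the facts about flows that we use. In Section \ref{sec: orders} we associate an action on $\R$ to a compatible class. Section \ref{sec: slither} turns this action into a slithering, and proves Theorem \ref{main} (a) and the corollaries on knots. Section \ref{sec: converse} proves Theorem \ref{main} (b).

\section{Preliminaries}\label{sec: prelim}

\subsection{Cross-sections and Fried's surgery}

We need the following results of Fried. See \cite[Appendix]{Lan23} for manifolds with boundary.

\begin{THM}[\cite{Fri79,Fri82}]\label{fried}
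The positive classes are the integer points of an open convex cone in $H^1(X;\R)$. Every positive class $u$ is represented by a fibration $\vartheta\colon X\to\R/\Z$ which increases strictly along orbits. If $u$ is primitive, then $S=\vartheta^{-1}(0)$ is connected, its first return map is pseudo-Anosov, and the stable foliation of that map is the trace on $S$ of the weak stable foliation.
\end{THM}

Suppose that every $n_i\ge2$. Write $W=M(\s)$ and $G=\pi_1(W)$. Foliate each $T_i$ by circles parallel to $\sigma_i$ and transverse to $\psi$. Collapsing these circles gives a map $\varpi\colon X\to W$ which carries $\psi$ to a pseudo-Anosov flow $\phi$, and carries $T_i$ to a closed orbit $\gamma_i$ with $n_i$ prongs \cite{Fri83}. We reparametrize $\psi$ so that $\varpi$ commutes with the flows, and we identify $\Int X$ with $W-\bigcup_i\gamma_i$.

A foliation is \emph{transverse} to $\phi$ if it is locally given by the level sets of a continuous function which increases strictly along orbits. Its pullback to $X$ is then transverse to $\psi$, and meets $\partial X$ in the collapsed circles.

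\subsection{The orbit space}

Let $\pi\colon\w W\to\Or$ be the projection to the orbit space of the lifted flow. Let $V\subseteq\Or$ be the set of lifts of the orbits $\gamma_i$. It is closed and discrete, and it contains all singular points. We use the following standard facts \cite{FM01,Fen99,GO89}.

\begin{enumerate}[(O1)]
\item The space $\Or$ is a plane, and $\pi$ is a trivial line bundle. The group $G$ preserves the orientation of $\Or$, and the stabilizer $G_x$ of each $x\in V$ is infinite cyclic.
\item The stable and unstable leaves in $\Or$ are properly embedded. Each contains at most one periodic point. A stable leaf meets an unstable leaf at most once.
\item If the stable leaf space $\T$ is Hausdorff, then it is a tree: any two points are joined by a unique embedded arc. The components of $\T-\{\ell\}$ correspond to those of $\Or-\ell$.
\item If $\T$ is not Hausdorff, then some $g\ne1$ preserves a lozenge, together with each of its corners and sides. It moves points forward along one corner orbit and backward along the other.
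\end{enumerate}

A \emph{lozenge} is an open rectangle in $\Or$ with no singular points, whose boundary consists of two points, the corners, and of one stable and one unstable half-leaf issuing from each corner.

Call a stable leaf \emph{ordinary} if it misses $V$. An ordinary leaf is a line, and all but countably many stable leaves are ordinary.

\begin{defn}\label{horo}
Let $u$ be positive, and let $\vartheta$ be as in Theorem \ref{fried}. For an ordinary leaf $\ell$, the map $\vartheta$ lifts to a real-valued function on the plane $\pi^{-1}(\ell)$. A foliation transverse to $\phi$ is \emph{$u$-horocyclic} if, for some ordinary $\ell$, the induced foliation of this plane has a leaf which meets every orbit in the plane and on which that function is bounded.
\end{defn}

The definition does not depend on $\vartheta$, since two choices differ by a bounded function. The name comes from the singular Sol metric of the fibration, in which the level sets of $\vartheta$ in $\pi^{-1}(\ell)$ are horocycles.

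\subsection{A criterion for slithering}

\begin{LEM}\label{criterion}
Let $G$ act on $\R$ by increasing homeomorphisms which commute with a homeomorphism $Z$ satisfying $Z(t)>t$ for all $t$. Let $f\colon\w W\to\R$ be a continuous equivariant map whose restriction to each orbit is an increasing homeomorphism onto $\R$. Then $W$ slithers over the circle, and the level sets of $f$ descend to a taut, uniform, $\R$-covered foliation regulated by $\phi$.
\end{LEM}

\begin{proof}
The map $(\pi,f)\colon\w W\to\Or\times\R$ is a continuous bijection, hence a homeomorphism by invariance of domain. So the level sets are planes and form an invariant foliation with leaf space $\R$. The composite $\w W\to\R\to\R/\langle Z\rangle$ is a slithering. Every orbit meets every level set, so a closed orbit of $\phi$ is a closed transversal meeting all leaves in $W$. Finally, the flow time from $z$ to the level $Z(f(z))$ is a continuous $G$-invariant function of $z$, and is therefore bounded. It follows that any two levels are a bounded flow time apart.
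\end{proof}

\section{Orders associated to compatible classes}\label{sec: orders}

Fix a class $u$ compatible with $\s$. Along a curve parallel to $\sigma_i$, a co-orientation of the stable foliation points alternately forward and backward at successive stable half-leaves. Hence
\begin{equation}\label{parity}
w(\sigma_i)\equiv n_i \pmod 2 .
\end{equation}
Conditions (ii) and (iii) now give $|u(\sigma_i)|\le n_i-2$. So every $n_i\ge2$, and Section \ref{sec: prelim} applies. Moreover, $u(\sigma_i)=0$ whenever $n_i=2$.

\subsection{Sheets}

Let $S=\vartheta^{-1}(0)$ be a cross-section dual to $u$, possibly disconnected. Let $B\subseteq\w W$ be the preimage of $\Int S$. Then $\pi\colon B\to\Or-V$ is a covering. For $z\in B$, write $z+1$ for the next point of $B$ on the orbit of $z$. This makes $B$ a principal $\Z$-bundle, and the $\Z$-action commutes with $G$. The monodromy around a point of $V$ over $\gamma_i$ is $\pm u(\sigma_i)$.

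By (ii), the weak stable foliation has a co-orientation on $\Int X-S$ which flips across $S$. Give each $z\in B$ the co-orientation found just after $z$ on its orbit, and regard it as a co-orientation $o(z)$ of the stable foliation of $\Or$ at $\pi(z)$. Then $o$ is continuous and $G$-equivariant, and $o(z+1)=-o(z)$.

Let $Y$ be an ordinary leaf, or an interval in an unstable leaf which misses $V$. A \emph{sheet} over $Y$ is a component of $B\cap\pi^{-1}(Y)$. The set $B_Y$ of sheets is ordered like $\Z$. For an ordinary leaf $\ell$ and $b\in B_\ell$, let $H(b)$ be the component of $\Or-\ell$ into which $o$ points along $b$. Thus $H(b)$ and $H(b+1)$ are the two sides of $\ell$.

\begin{LEM}\label{transport}
Let $J,J'\subseteq\Or-V$ be unstable arcs, each running from an ordinary leaf $\ell$ to another ordinary leaf $\ell'$. Continuing sheets along $J$ and along $J'$ gives the same bijection $B_\ell\to B_{\ell'}$.
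\end{LEM}

\begin{proof}
If $J\ne J'$, then by (O2) the two arcs are disjoint, and together with arcs of $\ell$ and $\ell'$ they bound a disk. Every stable prong of a point in this disk must leave through $J$ or $J'$, and no two prongs of the same point leave through the same arc. So each point of $V$ in the disk has two prongs, and the monodromy around it is zero.
\end{proof}

\begin{LEM}\label{shift}
Let $g\ne1$ fix a point $x\in\Or$ and an open unstable half-leaf $U$ issuing from $x$. Then $g$ acts on $B_U$ by $\beta\mapsto\beta+k$, where $k$ is even. If $g$ moves points forward along the orbit $x$, then $k>0$, and otherwise $k<0$.
\end{LEM}

\begin{proof}
By (O2), $U$ misses $V$. A path in $\pi^{-1}(U)$ from a point to its image under $g$ projects to a loop in $\Int X$, and $k$ is the value of $u$ on this loop. Slide the loop along its weak unstable half-leaf. It becomes a multiple of a closed orbit of $\psi$, which lies in $\partial X$ if $x\in V$. The multiple is positive if $g$ moves forward, and negative otherwise. So (i) gives the sign of $k$. Since $g$ preserves $o$ and the orientation of $U$, the integer $k$ is even.
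\end{proof}

\begin{prop}
The stable leaf space $\T$ is a tree.
\end{prop}

\begin{proof}
Otherwise, take $g$ and a lozenge as in (O4). Let $Q$ be the union of the lozenge and its two open unstable sides. It is simply connected, and each point of $V\cap Q$ has two prongs. So $B$ is a trivial covering over $Q-V$, and $g$ shifts its components by a single integer. Lemma \ref{shift}, applied to the two sides, shows that this integer is both positive and negative.
\end{proof}

\subsection{Tours}

Think of a sheet $b\in B_\ell$ as a moment at which a traveller on $\T$ crosses $\ell$ into $H(b)$. We will put all these moments in chronological order. For a subtree $A\subseteq\T$, let $E(A)$ be the disjoint union of the sets $B_\ell$ over the ordinary leaves $\ell\in A$.

\begin{defn}
A \emph{tour} of $A$ is a linear order on $E(A)$ which extends the order of each $B_\ell$ and has the following property.
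\begin{enumerate}
\item[$(*)$] If $\ell\ne\ell'$ are ordinary leaves in $A$ and $e\in B_{\ell'}$, then $b<e<b+1$ for some $b\in B_\ell$ with $\ell'\subseteq H(b)$.
\end{enumerate}
\end{defn}

A tour restricts to a tour of any subtree.

\begin{LEM}\label{glue}
Let $A_1,A_2$ be subtrees which meet in a single ordinary leaf $\ell_0$. Any tours of $A_1$ and $A_2$ extend to a unique tour of $A_1\cup A_2$.
\end{LEM}

\begin{proof}
The sets $A_1-\{\ell_0\}$ and $A_2-\{\ell_0\}$ meet no common side of $\ell_0$. So by $(*)$, each gap between consecutive elements of $B_{\ell_0}$ is used by at most one of the two tours. There is thus exactly one linear order extending both.

It remains to check $(*)$ when, say, $\ell\in A_1-\{\ell_0\}$ and $\ell'\in A_2-\{\ell_0\}$. Let $c<e<c+1$ with $c\in B_{\ell_0}$. This gap contains no element of $B_\ell$, so $e$ and $c$ lie in the same gap $(b,b+1)$ of $B_\ell$. By $(*)$ in $A_1$ we have $\ell_0\subseteq H(b)$, and $\ell'$ is on the same side of $\ell$ as $\ell_0$.
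\end{proof}

We now define tours on two kinds of subtrees, which we call \emph{charts}.

\begin{cons}[Arc charts]\label{arc}
Let $J$ be an unstable interval missing $V$. It embeds in $\T$, and we identify it with its image. An element of $E(J)$ is a pair $(\beta,\ell)$, where $\beta\in B_J$ and $\ell$ is an ordinary leaf meeting $J$. Order these pairs first by $\beta$, and then by the position of $\ell$ along $J$ in the direction $o(\beta)$.

Suppose that $\ell\ne\ell'$ meet $J$, that $b\in B_\ell$ satisfies $\ell'\subseteq H(b)$, and that $b'\in B_{\ell'}$ is the continuation of $b$ along $J$. Then
\begin{equation}\label{interleave}
b<b'<b'+1<b+1 .
\end{equation}
So this order is a tour.
\end{cons}

\begin{cons}[Star charts]\label{star}
Let $x\in V$ lie over $\gamma_i$, and put $n=n_i$. Let $U_k$, $k\in\Z/n$, be the open unstable prongs at $x$, in counterclockwise order. The \emph{star} of $x$ is the image of $\{x\}\cup\bigcup_kU_k$ in $\T$. Call a sheet over $U_k$ \emph{outgoing} if $o$ points away from $x$ along it, and \emph{incoming} otherwise. Let $O_x$ be the set of outgoing sheets over all the prongs.

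Continuation along a short counterclockwise arc around $x$ gives bijections $\tau\colon B_{U_k}\to B_{U_{k+1}}$ which commute with $+1$. The unstable leaves between $U_k$ and $U_{k+1}$ come in along one of these prongs and go out along the other. So $\tau$ exchanges incoming and outgoing sheets. Also $\tau^n\beta=\beta+m$, where $m=\pm u(\sigma_i)$.

Hence $\nu\beta=\tau\beta+1$ defines a permutation of $O_x$, and $\nu^n\beta=\beta+n+m$. It follows that there is a function $\rho\colon O_x\to\R$, unique up to an additive constant, with
\[
\rho(\beta+2)=\rho(\beta)+2,\qquad \rho(\nu\beta)=\rho(\beta)+1+\frac mn .
\]

The group $G_x$ commutes with $\nu$ and with $+2$, so each of its elements changes $\rho$ by a constant. This defines a homomorphism $G_x\cong\Z\to\R$. It is nonzero by Lemma \ref{shift}, applied to a nontrivial element fixing the prongs. Thus $G_x$ acts freely on the set of values of $\rho$. Order one level set of $\rho$ in each $G_x$-orbit arbitrarily, and transport these orders by $G_x$. Comparing first the values of $\rho$, and then using these orders, gives a $G_x$-invariant linear order $\prec$ on $O_x$. Since $|m|<n$ by (iii),
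\begin{equation}\label{key}
\beta\prec\nu\beta\prec\beta+2\qquad\text{for all }\beta\in O_x .
\end{equation}
We make this choice for one point in each $G$-orbit of $V$, and transport it by $G$.

For an outgoing sheet $\beta$ over $U_k$, the \emph{excursion} $[\beta]$ is the set of all pairs $(\beta,\ell)$ and $(\beta+1,\ell)$ in $E(U_k)$. Order each excursion as in Construction \ref{arc}, and place the excursions one after another according to $\prec$.

The resulting order restricts to the arc tour on each $U_k$. An excursion along another prong lies between two consecutive excursions $[\beta]$ and $[\beta+2]$ along $U_k$. For $\ell$ meeting $U_k$, it therefore lies between $(\beta+1,\ell)$ and $(\beta+2,\ell)$. The first of these is incoming, so it points to the side of $\ell$ that contains the other prongs. This proves $(*)$, and we have a tour of the star.
\end{cons}

\begin{LEM}\label{agree}
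If a subtree $A$ lies in two charts, then their tours agree on $A$.
\end{LEM}

\begin{proof}
It suffices to compare the two orders on $B_\ell\cup B_{\ell'}$, for ordinary leaves $\ell\ne\ell'$ in $A$. For two arc charts they agree by \eqref{interleave} and Lemma \ref{transport}.

Consider next an arc chart $J$ and the star of $x$. If $\ell$ and $\ell'$ meet the same prong, we are in the previous case. Otherwise $J$ crosses a stable prong of $x$ between $\ell$ and $\ell'$. We may then assume that $\ell$ meets $U_k$, that $\ell'$ meets $U_{k+1}$, and that this stable prong lies between $U_k$ and $U_{k+1}$.

Choose a short unstable arc $J_0$ close to $x$ which crosses the same stable prong and has its ends on ordinary leaves. Apply Lemma \ref{transport} to three consecutive subarcs of $J$, comparing them with an arc of $U_k$, with $J_0$, and with an arc of $U_{k+1}$. This shows that continuation along $J$ is given by $\tau$. For an outgoing $\beta$ over $U_k$, formula \eqref{interleave} now reads
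\[
(\beta+1,\ell)<(\nu\beta,\ell')<(\nu\beta+1,\ell')<(\beta+2,\ell).
\]
By \eqref{key}, the same inequalities hold in the star.

Finally, consider the stars of $x\ne x'$. These points lie on different stable leaves by (O2). Choose an ordinary leaf separating them, and cut $A$ there if it contains that leaf. Each piece misses the center of one of the stars. It therefore lies in a single prong of that star, which is an arc chart. So the tours agree on each piece, and they agree on $A$ by the uniqueness in Lemma \ref{glue}.
\end{proof}

\subsection{The action on the line}

\begin{prop}\label{global}
There is a unique tour of $\T$ which restricts to the chosen tour on every chart. It is invariant under $G$, and under $b\mapsto b+L$ for some even integer $L>0$.
\end{prop}

\begin{proof}
Let $A$ be the convex hull of finitely many ordinary leaves. It is a compact tree with finitely many branch points. Each ordinary point of $A$ has a neighborhood in $A$ that lies in an arc chart, and each other point has one that lies in a star. Ordinary leaves are dense in every arc. So we can cut $A$ at finitely many ordinary leaves into subtrees, each contained in a chart. Lemma \ref{glue} assembles their tours into a tour of $A$.

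Let $A'\subseteq A$ be any subtree contained in a chart, and cut it at the same leaves. On each piece, the tour of $A$ agrees with the tour of that chart, by Lemma \ref{agree}. So the two agree on $A'$, by Lemma \ref{glue}. Thus $A$ has a tour agreeing with all charts, and it has only one, again by Lemma \ref{glue}. These tours are therefore consistent as $A$ grows, and their union is the required tour of $\T$. It is $G$-invariant by uniqueness.

For $x\in V$, choose a nontrivial element of $G_x$ fixing every prong. By Lemma \ref{shift}, it shifts the sheets over each prong by a nonzero even integer. This integer is the same for all prongs, since $G_x$ commutes with $\tau$. So the order $\prec$ on $O_x$ is invariant under that shift. There are finitely many $G$-orbits in $V$; let $L>0$ be a common multiple of the corresponding integers. Then $b\mapsto b+L$ preserves every star tour. It also preserves every arc tour, because $L$ is even. By uniqueness it preserves the tour of $\T$.
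\end{proof}

\begin{COR}\label{action}
The ordered set $E=E(\T)$ embeds in $\R$ as a dense subset, in such a way that each $B_\ell$ is unbounded in both directions. The action of $G$ extends to an action on $\R$ by increasing homeomorphisms. The map $b\mapsto b+L$ extends to a homeomorphism $Z$ which commutes with $G$ and satisfies $Z(t)>t$ for all $t$.
\end{COR}

\begin{proof}
Choose a countable set of ordinary leaves which is dense in every arc of $\T$. Let $E_0\subseteq E$ be the set of sheets over them. We claim that an element of $E_0$ lies between any two elements $e<e'$ of $E$. If they lie over different leaves, take a chosen leaf $\ell$ separating these. By $(*)$, the elements $e$ and $e'$ lie in different gaps of $B_\ell$, which proves the claim in this case. If they lie over the same leaf, use \eqref{interleave} with a nearby chosen leaf in $H(e)$.

Also by $(*)$, every $B_\ell$ is unbounded in $E$ in both directions. So $E_0$ is a countable dense order without endpoints, and its Dedekind completion is a copy of $\R$ containing $E$. Order automorphisms of $E$ extend uniquely to homeomorphisms of $\R$. Finally, if $b\le t<b+1$ with $b\in B_\ell$, then $Z(t)\ge b+L>t$.
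\end{proof}

\section{Producing slitherings}\label{sec: slither}

We keep the notation of Section \ref{sec: orders}, and regard $E$ as a subset of $\R$.

\begin{mainA}
If $u$ is compatible with $\s$, then $M(\s)$ slithers over the circle, and the associated foliation is regulated by $\phi$ and is $u$-horocyclic.
\end{mainA}

\subsection{The behavior of the order along orbits}

Let $\wh X\to X$ be the pullback of the covering $\w W\to W$, and let $\wh S\subseteq\wh X$ be the preimage of $S$. The interior of $\wh S$ is $B$, and the first return map $y\mapsto y+1$ extends to $\wh S$. The collapsing map $\wh X\to\w W$ is proper, and the return times to $\wh S$ are bounded.

Call $y\in B$ \emph{ordinary} if $\pi(y)$ lies on an ordinary leaf, and then let $e(y)\in E$ be the sheet over that leaf which contains $y$. The map $e$ is equivariant.

\begin{LEM}\label{uniform}
As $k\to\pm\infty$ we have $e(y+k)\to\pm\infty$, uniformly over the ordinary points $y$ of any compact subset of $\wh S$.
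\end{LEM}

\begin{proof}
Each point of $\wh S$ has a disk or half-disk neighborhood whose part in $B$ projects into a simply connected set $Q\subseteq\Or-V$ of the following kind. There is an unstable interval $J\subseteq Q$ to which every point of $Q$ is joined by a stable arc in $Q$. At an interior point, take for $Q$ a product box. At a boundary point over $x\in V$, the stable prongs cut a neighborhood of $x$ into half-boxes. Take for $Q$ two consecutive half-boxes, together with the open stable prong segment between them.

If $y$ and $y'$ are ordinary points of such a neighborhood, then $e(y)$ and $e(y')$ belong to the same sheet over $J$. By Construction \ref{arc},
\[
e(y'+k-1)<e(y+k)<e(y'+k+1)\qquad\text{for all }k\in\Z .
\]
Fix $y'$. The outer terms tend to $\pm\infty$ by Corollary \ref{action}, so the convergence is uniform on the neighborhood. A finite cover finishes the proof.
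\end{proof}

Choose a continuous function $\chi\colon\w W\to[0,1]$ with compact support such that $\sum_{g\in G}\chi(g^{-1}z)=1$ for all $z$. Only finitely many $g$ satisfy $g(\supp\chi)\cap\supp\chi\ne\emptyset$. Choose a bounded open interval $I\subseteq\R$ which contains $g(0)$ for all of them.

\begin{LEM}\label{estimate}
\textnormal{(a)} There is an integer $N>0$ with the following property. If $y$ is ordinary and the orbit segment from $y$ to $y+1$ meets $g(\supp\chi)$, then
\[
gI\subseteq\bigl(e(y-N),\,e(y+N)\bigr).
\]

\textnormal{(b)} Let $C\subseteq\w W$ be compact and let $R>0$. There is $s_0$ such that, whenever $z\in C$ and $\chi(g^{-1}\phi^sz)>0$, we have $gI\subseteq(R,\infty)$ if $s>s_0$, and $gI\subseteq(-\infty,-R)$ if $s<-s_0$.
\end{LEM}

\begin{proof}
(a) By equivariance we may take $g=1$. The points $y$ in question then lie in a compact subset of $\wh S$, and Lemma \ref{uniform} applies.

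(b) The condition $\chi(g^{-1}\phi^sz)>0$ is open in $z$. So, after enlarging $C$, it suffices to treat points $z$ over ordinary leaves. Let $y$ be the last point of $B$ at or before $z$ on its orbit. These points $y$ lie in a compact subset of $\wh S$. The point $\phi^sz$ lies between $y+k$ and $y+k+1$, where $k\to\pm\infty$ uniformly as $s\to\pm\infty$. Now apply (a) to $y+k$, and use Lemma \ref{uniform}.
\end{proof}

\subsection{Constructing the foliation}

\begin{proof}[Proof of Theorem \ref{main} (a)]
Choose a continuous function $\eta\colon\R\to[0,1]$ which is $0$ to the left of $I$, strictly increasing on $I$, and $1$ to the right of $I$. For $z\in\w W$ and $t\in\R$, put
\[
h(z,t)=\sum_{g\in G}\chi(g^{-1}z)\,\eta(g^{-1}t),\qquad
D(z,t)=\int_{-\infty}^{\infty}\bigl(h(\phi^sz,t)-\mathbf 1_{\{s<0\}}\bigr)\,ds .
\]
The number $D(z,t)$ will be the flow time from $z$ to the leaf labelled $t$. By Lemma \ref{estimate} (b), the integrand vanishes for large $|s|$, locally uniformly in $(z,t)$. So $D$ is finite and continuous. It satisfies
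\begin{equation}\label{D}
D(gz,gt)=D(z,t),\qquad D(\phi^sz,t)=D(z,t)-s .
\end{equation}

We claim that $D(z,\cdot)$ is an increasing homeomorphism of $\R$. It is nondecreasing, and it tends to $\pm\infty$ with $t$ by monotone convergence. To see that it is strictly increasing, consider the open sets $\{s:\chi(g^{-1}\phi^sz)>0\}$, which cover $\R$. If two of them meet, then so do the corresponding intervals $gI$, by the choice of $I$. Hence the intervals $gI$ corresponding to nonempty sets have connected union. By Lemma \ref{estimate} (b), this union is all of $\R$. So near any given $t$, some term of $h$ contributes a strictly increasing function to the integral. This proves the claim.

Define $f(z)$ by $D(z,f(z))=0$. The map $f$ is continuous, because $D$ is continuous and strictly increasing in $t$. By \eqref{D} it is equivariant, and $s\mapsto f(\phi^sz)$ is the inverse of $D(z,\cdot)$. Corollary \ref{action} and Lemma \ref{criterion} now give a slithering whose foliation is regulated by $\phi$.

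It remains to show that this foliation is $u$-horocyclic. Let $y$ be ordinary. By Lemma \ref{estimate} (a), the function $h(\cdot,e(y))$ vanishes on the orbit of $y$ after $y+N$, and equals $1$ on that orbit before $y-N$. So the level set $f=e(y)$ meets this orbit between $y-N$ and $y+N$. Now let $y$ range over a single sheet $b\in B_\ell$, on which $e(y)=b$ is constant. The level set $f=b$ meets every orbit in $\pi^{-1}(\ell)$, and on this intersection the lift of $\vartheta$ varies by at most $2N$.
\end{proof}

\subsection{Compatible classes for knots}

We use the notation of Subsection \ref{subsec: knots}. The manifold $X$ is a link exterior in an integer homology sphere. So $H_1(X)$ is freely generated by the meridians $\mu,\sigma_2,\dots,\sigma_{r'}$, with dual basis $v,v_2,\dots,v_{r'}$. Let $m_j>0$ be the number of points in which the $j$th singular orbit meets $\Sigma$. Then $v_j(\lambda)=m_j$.

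By \eqref{parity}, which holds for every slope, we have $w(\mu)\equiv q$ and $w(\sigma_j)\equiv n_j$. Consequently a positive class $k_1v+\sum_{j\ge2}k_jv_j$ is compatible with the slope $a/b$ exactly when
\begin{equation}\label{knot}
k_1\equiv q,\quad k_j\equiv n_j \pmod 2,\qquad |k_j|<n_j,\qquad
\Bigl|k_1a+b\sum_{j\ge2}k_jm_j\Bigr|<|pb-qa|,
\end{equation}
where $j$ ranges over $2,\dots,r'$.

\begin{proof}[Proof of Corollary \ref{cor: all knots}]
The open cone in Theorem \ref{fried} contains $v$. So $kv\pm u_0$ is positive for large $k$, and $\kappa$ is finite. By the definition of $\kappa$, these classes are positive for every integer $k>\kappa$.

The $0$-surgery fibers over the circle, so assume that $a>0$. Choose a sign $\varepsilon$ with $\varepsilon\, b\,u_0(\lambda)\le0$, and put $\xi=|b\,u_0(\lambda)|/a$. Let $k_1$ be the least integer congruent to $q$ modulo $2$ such that $k_1>\kappa$ and $k_1\ge\xi$. Either $k_1-2\le\kappa$ or $k_1-2<\xi$, so $0\le k_1-\xi\le\kappa+2$. The positive class $u=k_1v+\varepsilon u_0$ therefore satisfies
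\[
|u(a\mu+b\lambda)|=a(k_1-\xi)\le(\kappa+2)a<|pb-qa| .
\]
The other conditions in \eqref{knot} hold by the definition of $u_0$. Now apply Theorem \ref{main} (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: 2g-1}]
Take $k_1=1$ and $k_j=2-n_j$, and call the resulting class $u$. The Euler--Poincar\'e formula gives $\sum_{j\ge2}(n_j-2)m_j=4g-2-p$. Call this number $p'$. The closed orbits on $T_1$ have class $p\mu+\lambda$, so the positivity of $u$ gives $p'<p$. The last inequality in \eqref{knot} reads $|a/b-p'|<|a/b-p|$. It holds exactly when $a/b<(p+p')/2=2g-1$. The remaining conditions are immediate, and Theorem \ref{main} (a) applies.
\end{proof}

\section{The range of horocyclic foliations}\label{sec: converse}

In this section no condition modulo $2$ is imposed on $u$.

\begin{mainB}
Let $u$ be a primitive positive class, and let $\F$ be a $u$-horocyclic foliation transverse to $\phi$. Then $|u(\sigma_i)|<n_i$ for every $i$.
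\end{mainB}

From the given bounded leaf we will produce barriers indexed by $\Z$. A boundary leaf can cross a barrier only at a stable prong, and it can cross only one barrier at each prong.

\subsection{Barriers over the stable lamination}

Let $S$ be the connected fiber given by Theorem \ref{fried}. The infinite cyclic cover of $X$ dual to $u$ is $S\times\R$. Its orbits are vertical, and its deck group has a generator $\Theta$ which raises the second coordinate by $1$. Pull $\F$ back to this cover.

All singularities of the stable foliation of $S$ lie on $\partial S$. Split $S$ open along all of its stable prongs. The result is a compact laminated space $\Lambda$, the stable lamination, with a continuous surjection $\Lambda\to S$. A point $x$ of a prong has two preimages $x^-$ and $x^+$, one for each side of the prong. Every other point has one preimage. A leaf of $\Lambda$ is either a stable leaf missing $\partial S$, or the union of a boundary arc and the two prongs at its ends. Every prong is dense in $S$, and every leaf is dense in $\Lambda$.

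Call a function $\Lambda\to\R$ \emph{invariant} if its graph over each leaf of $\Lambda$ is a path in a leaf of $\F$.

\begin{LEM}\label{barrier}
There are invariant functions $a_k\colon\Lambda\to\R$, $k\in\Z$, such that $a_k<a_{k+1}$, the functions $a_k-k$ are uniformly bounded, and $\Theta$ carries the graph of $a_k$ to that of $a_{k+1}$. Moreover, at every point $x$ of a prong,
\begin{equation}\label{prong}
a_k(x^-)<a_{k+1}(x^+),\qquad a_k(x^+)<a_{k+1}(x^-).
\end{equation}
\end{LEM}

\begin{proof}
By hypothesis, some leaf $\ell$ of $\Lambda$ carries a bounded function whose graph is a path in a leaf of $\F$. Since $\ell$ is dense, the lower limit of this function at the points of $\Lambda$ defines a bounded lower semicontinuous function $a_0$. Let $\bar a_0\ge a_0$ be the upper semicontinuous envelope of $a_0$. The two functions agree at the continuity points of $a_0$, which form a residual set.

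Holonomy along a sufficiently short arc in a leaf of $\Lambda$ is defined on any given bounded range of heights. It is increasing, and it depends continuously on the arc. So it commutes with lower and upper limits, and both $a_0$ and $\bar a_0$ are invariant. Define $a_k$ and $\bar a_k$ by applying $\Theta^k$ to their graphs. Then $a_k-k$ is uniformly bounded.

The sets $\{\bar a_0<a_1\}$ and $\{\bar a_1<a_0\}$ are open unions of leaves. So each is empty or is all of $\Lambda$. The second cannot be all of $\Lambda$, since then $a_k$ would decrease with $k$. If both were empty, then $a_0=a_1$ on a residual set, and hence all the $a_k$ would agree on a residual set. This is also impossible. Therefore $\bar a_k<a_{k+1}$ everywhere, for every $k$.

Over a given prong, the graphs of $a_k(x^-)$ and $a_{k+1}(x^+)$ are leaves of the same one-dimensional foliation. So it suffices to prove the first inequality of \eqref{prong} at one point of the prong. Choose points $x_j$ on the prong which converge to a point lying on no prong. Then $x_j^-$ and $x_j^+$ converge to the same $y\in\Lambda$, and
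\[
\limsup_j a_k(x_j^-)\le\bar a_k(y)<a_{k+1}(y)\le\liminf_j a_{k+1}(x_j^+).
\]
The second inequality is symmetric.
\end{proof}

\subsection{Boundary leaves}

\begin{proof}[Proof of Theorem \ref{main} (b)]
For $y\in\partial S$ not on a prong and $t\in\R$, put
\[
\iota(y,t)=\max\{k: a_k(y)\le t\}.
\]
Then $\iota\circ\Theta=\iota+1$. Orient $\sigma_i$ so that $m=u(\sigma_i)\ge0$. Every leaf of $\F$ on $T_i$ is a closed curve parallel to $\sigma_i$. It lifts to a path in $\partial S\times\R$ from a point $z$ to $\Theta^mz$, and we take $z$ not over a prong. This path is transverse to the orbits, so it moves monotonically along $\partial S$ and passes over a prong exactly $n_i$ times. Between these passages $\iota$ is constant, because the $a_k$ are invariant. The total change of $\iota$ along the path is $m$.

Suppose that the path passes at height $t$ over the foot $x$ of a prong, from the side $x^-$ to the side $x^+$. Let $k$ be the value of $\iota$ just before. By \eqref{prong},
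\[
t<a_{k+1}(x^-)<a_{k+2}(x^+),
\]
so $\iota$ increases by at most $1$. If moreover $t=a_k(x^-)$, then $t<a_{k+1}(x^+)$, and $\iota$ does not increase.

We are free to choose the leaf on $T_i$. Choose one whose lift passes through a point $(x,a_0(x^-))$. Then $\iota$ increases at no more than $n_i-1$ of the passages. Hence $m\le n_i-1$.
\end{proof}

\begin{thebibliography}{HLM+08}

\bibitem[Bow16]{Bow16} J. Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. 26 (2016).

\bibitem[BGH23]{BGH23} S. Boyer, C. McA. Gordon and Y. Hu, \emph{Recalibrating $\R$-order trees and $\mathrm{Homeo}_+(S^1)$-representations of link groups}, arXiv:2306.10357.

\bibitem[BRW05]{BRW05} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier 55 (2005).

\bibitem[Cal99]{Cal99} D. Calegari, \emph{$\R$-covered foliations of hyperbolic 3-manifolds}, Geom. Topol. 3 (1999).

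\bibitem[Cal03]{Cal02} D. Calegari, \emph{Problems in foliations and laminations of 3-manifolds}, Proc. Sympos. Pure Math. 71 (2003).

\bibitem[CaD03]{CD03} D. Calegari and N. Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. 152 (2003).

\bibitem[CuD18]{CD18} M. Culler and N. Dunfield, \emph{Orderability and Dehn filling}, Geom. Topol. 22 (2018).

\bibitem[Fen94]{Fen94} S. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. 139 (1994).

\bibitem[Fen99]{Fen99} S. Fenley, \emph{Foliations with good geometry}, J. Amer. Math. Soc. 12 (1999).

\bibitem[FM01]{FM01} S. Fenley and L. Mosher, \emph{Quasigeodesic flows in hyperbolic 3-manifolds}, Topology 40 (2001).

\bibitem[Fri79]{Fri79} D. Fried, \emph{Fibrations over $S^1$ with pseudo-Anosov monodromy}, Expos\'e 14 in Travaux de Thurston sur les surfaces, Ast\'erisque 66--67 (1979).

\bibitem[Fri82]{Fri82} D. Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982).

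\bibitem[Fri83]{Fri83} D. Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983).

\bibitem[GO89]{GO89} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. 130 (1989).

\bibitem[HLM+08]{HLMPPW} A. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D. Wilson, \emph{Chip-firing and rotor-routing on directed graphs}, in In and Out of Equilibrium 2, Birkh\"auser, 2008.

\bibitem[KR17]{KR17} W. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. 21 (2017).

\bibitem[Lan23]{Lan23} M. Landry, \emph{Stable loops and almost transverse surfaces}, Groups Geom. Dyn. 17 (2023).

\bibitem[MZ26]{MZ26} T. Massoni and J. Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem[OS04]{OS04} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

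\bibitem[OS11]{OS11} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem[Rob01]{Rob01} R. Roberts, \emph{Taut foliations in punctured surface bundles, II}, Proc. London Math. Soc. 83 (2001).

\bibitem[Thu97]{Thu97} W. Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\bibitem[Zha23]{Zha23} B. Zhao, \emph{Co-orientable taut foliations in Dehn fillings of pseudo-Anosov mapping tori with co-orientation-reversing monodromy}, arXiv:2310.01368.

\bibitem[Zha26]{Zha26} B. Zhao, \emph{Left-orderability in Dehn fillings of pseudo-Anosov mapping tori}, arXiv:2604.04629.

\bibitem[Zun24]{Zun24} J. Zung, \emph{Taut foliations, left-orders, and pseudo-Anosov mapping tori}, Geom. Topol. 28 (2024).

\end{thebibliography}

\end{document}
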